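# Energy equality and large-time behaviour for the quantum Navier–Stokes system in a confining potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faupin, Lacroix-Violet and Lequeurre constructed global weak solutions of the isothermal quantum Navier–Stokes system in a harmonic trap, with upper bounds for the energy and the Bresch–Desjardins (BD) entropy. We prove that, in every dimension and with vacuum allowed, every renormalized solution satisfies the energy and BD entropy *equalities* and is strongly continuous in the energy space. We extend existence to all pressures $a\rho^\gamma$, $\gamma\ge1$, and to general confining potentials. The equalities hold whenever $(d-2)\gamma\le d$. For the harmonic isothermal model we also prove relaxation to rotating Gaussians when $d\le3$, exponential convergence when $d=1$, and the absence of any general rate in the energy space when $d\ge2$.

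## 1. Introduction

On $\mathbb R^d$, $d\ge1$, consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\operatorname{div}(\rho S)+\rho f,\tag{1}$$
where
$$z=\nabla\log\rho,\qquad S=2\nu Du+\kappa^2\nabla z,\qquad f=-p'(\rho)z-\nabla V,\qquad p(\rho)=a\rho^\gamma .$$
We write $Du$ and $Au$ for the symmetric and skew parts of $\nabla u=(\partial_ju_i)$. Throughout, $\nu,a>0$, $\kappa\ge0$, $\gamma\ge1$, and
$$0\le V\in C^2,\qquad \lim_{|x|\to\infty}\frac{V(x)}{\log|x|}=\infty,\qquad |\nabla V|+|\Delta V|\le C(1+V).\tag{2}$$
No convexity is assumed, and $V$ may grow exponentially.

### Known results

The main theorem of Faupin, Lacroix-Violet and Lequeurre [FLL] treats $\gamma=1$, $V=\lambda|x|^2/2$, $\kappa>0$ and any $d$, with optional drag terms that we omit. It gives a global weak solution whose energy and BD entropy are bounded by constants depending on the data and on time. The authors ask for extensions to other pressures, potentials and viscosities. They also leave open whether the second moment converges exponentially to its equilibrium value.

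Weak solutions without a trap are constructed in [J, VY, AS, LV, AHS, CCH] and, for more general capillarities, in [JP]. These constructions give energy inequalities at best. The energy equalities I know for degenerate viscosity are conditional: they need extra integrability of $u$ and bounds on $\rho$ [Y, NNT, CZZZ].

Large global strong solutions have recently been obtained for $d=2,3$, for instance in [GHL, HZ]. Those results require regular, everywhere positive densities and $\kappa=\nu$, and they have no trap. Exponential relaxation is known on the torus, for such strong solutions [HZ] and for weak solutions with an added drag force [BGLV].

### Definitions

Put $\psi=\sqrt\rho$. The space $L^q_\rho$ refers to the measure $\rho\,dx$, or to $\rho\,dx\,dt$ on a bounded time interval. If $\psi\in H^1$, set $z=2\nabla\psi/\psi\in L^2_\rho$, so that $\nabla\rho=\rho z$. We write $v\in H^1_\rho$ if $v\in L^2_\rho$ and there is $\nabla v\in L^2_\rho$ with
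$$\nabla(\rho v)=\rho\nabla v+\rho\,v\otimes z\quad\text{in }\mathcal D'.$$
This is the usual meaning of $\nabla u$ and $\nabla z$ in the presence of vacuum. It is the compatibility condition on the tensors $\mathbf T_{\rm NS}$ and $\mathbf S_{\rm K}$ of [FLL].

A *finite-energy datum* satisfies $\int\rho_0=1$, $\psi_0\in H^1$ and $\int\rho_0(|u_0|^2+V+\rho_0^{\gamma-1})<\infty$.

A pair $(\rho,u)$ is *admissible* if $\rho\in C([0,\infty);L^1)$ consists of probability densities, $\rho u\in C([0,\infty);\mathcal D')$, the continuity equation holds, and for every $T$
$$\mathcal N_T:=\sup_{t\le T}\int\rho\big(|u|^2+|z|^2+V+\rho^{\gamma-1}\big)+\int_0^T\!\!\int\rho\big(|\nabla u|^2+\kappa^2|\nabla z|^2+\rho^{\gamma-1}|z|^2\big)<\infty .$$
When $\kappa=0$, $\nabla z$ need not exist.

Following Lacroix-Violet and Vasseur [LV], an admissible pair is a *renormalized solution* if, for all $T$ and all $\Theta\in C_c^\infty(\mathbb R^d)$, the distribution
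$$\mathfrak m_\Theta:=\partial_t(\rho\Theta(u))+\operatorname{div}\big(\rho\Theta(u)u-\rho S\,\Theta'(u)\big)-\rho f\cdot\Theta'(u)\tag{3}$$
is a measure on $(0,T)\times\mathbb R^d$ of total variation at most $C_T\|\Theta''\|_\infty$.

Renormalized solutions are weak solutions (Section 2). The drag-free solutions of [FLL, Definition 3.1] are renormalized in this sense, once they are written in the original variables and made weakly continuous in time.

Let $H=p/(\gamma-1)$ if $\gamma>1$, and $H=a\rho\log\rho$ if $\gamma=1$. The energy and the BD entropy are
$$E(\rho,u)=\int\Big(\tfrac12\rho|u|^2+\tfrac{\kappa^2}2\rho|z|^2+H(\rho)+\rho V\Big),\qquad B(\rho,u)=E(\rho,u+2\nu z).$$
For every $\varepsilon>0$,
$$-\varepsilon\rho V-e^{-\varepsilon V}\le\rho\log\rho\le\rho^{1+\varepsilon}/\varepsilon,\qquad e^{-\varepsilon V}\in L^1.\tag{4}$$
Hence $H(\rho)\in L^1$ for finite-energy states, and $\int H\ge-\frac12\int\rho V-C$.

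### New results

**Theorem A.** For all $d\ge1$, $\gamma\ge1$ and $\kappa\ge0$, every finite-energy datum admits a global renormalized solution.

**Theorem B.** Assume $(d-2)\gamma\le d$. Every renormalized solution has the following properties.

1. $\psi u$ and $\psi\sqrt V$ belong to $C([0,\infty);L^2)$, and for all $0\le s\le t$,
$$E(t)+2\nu\int_s^t\!\!\int\rho|Du|^2=E(s).$$
2. If $\kappa>0$, then $\psi\in C([0,\infty);H^1)$, and for all $0\le s\le t$,
$$B(t)+2\nu\int_s^t\!\!\int\rho\big(|Au|^2+\kappa^2|\nabla z|^2+p'(\rho)|z|^2\big)=B(s)+2\nu\int_s^t\!\!\int\rho\,\Delta V .$$
3. If $\kappa>0$, every forward time translate satisfies $\mathcal N_T\le C(1+T)$. Here $C$ depends only on the equation and on an upper bound for $E(0)$.

Theorem B is the main improvement. It covers the model of [FLL] in every dimension, all $\gamma$ when $d\le2$, and $\gamma\le3$ when $d=3$. Part 1 includes the degenerate compressible Navier–Stokes system ($\kappa=0$).

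Now take the model of [FLL]: $\gamma=1$, $\kappa>0$, $V=\lambda|x|^2/2$. Call a solution *centred* if $\int\rho x=\int\rho u=0$. Every solution becomes centred in the frame of its centre of mass (Section 6). For a skew matrix $\Omega$ of operator norm less than $\sqrt\lambda$, let $P$ be the positive definite solution of
$$\kappa^2P^2+aP=\lambda I+\Omega^2 .$$
Let $\rho_\Omega=\psi_\Omega^2$ be the centred Gaussian with covariance $P^{-1}$. Direct substitution shows that $(\rho_\Omega,\Omega x)$ is a stationary solution.

**Theorem C.** For this model the following hold.

1. Let $d\le3$. For every centred renormalized solution and every sequence $t_n\to\infty$, there are a subsequence and an $\Omega$ such that $\psi(t_n)\to\psi_\Omega$ in $H^1$ and $\rho u(t_n)\to\rho_\Omega\Omega x$ in $\mathcal D'$.
2. Let $d=1$. There is $c=c(\nu,\kappa,a,\lambda)>0$ such that every centred renormalized solution satisfies $E(t)-\min E=O(e^{-ct})$. Its second moment also converges exponentially.
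3. Let $d\ge2$, and let $\epsilon(t)\to0$ be arbitrary. There is a centred finite-energy datum such that every renormalized solution starting from it satisfies
$$\inf_\Omega\big\||x|(\psi(t)-\psi_\Omega)\big\|_2\ge\epsilon(t)\quad\text{for all large }t.$$

So the second-moment question of [FLL] has a positive answer for $d=1$. For $d\ge2$ the rotating states give a negative answer, and part 3 shows that there is no rate of convergence to the family of rotating states in the energy space either. I do not treat other viscosity laws, and I do not claim uniqueness of solutions or of $\Omega$.

**Method.** Truncating $u$ at height $k$ produces a defect of size $O(1/k)$ in (3). The truncated velocity is bounded, so density-weighted mollification (as in [AGS, §8.1] and [NNT]) gives a chain rule for it. Letting $k\to\infty$ identifies all the defects exactly. The only remaining obstruction is the pressure. This parallels Kukavica's pressure criterion for incompressible flow [K]; see also the use of renormalization in [DW].

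## 2. Weighted calculus

**Lemma 1.** Let $\psi\in H^1$, $v\in H^1_\rho$, and $b=\beta(x,\rho,v)$ with $\beta$ of class $C^1$ for $\rho>0$. Define $\nabla b$ by the formal chain rule. If $\rho b$, $\rho bz$ and $\rho\nabla b$ are locally integrable, then $\nabla(\rho b)=\rho\nabla b+\rho bz$. If they are integrable, then $\int\rho\nabla b=-\int\rho bz$.

*Proof.* Both $\rho$ and $\rho v$ lie in $W^{1,1}$, so they are absolutely continuous on almost every line parallel to an axis. On such a line, $b$ is locally absolutely continuous on the open set $\{\rho>0\}$, with the formal derivative.

Let $b_k$ be $b$ truncated at $\pm k$. Then $\rho b_k$ is continuous on the line and vanishes off that open set. Its derivative, extended by zero, is locally integrable on the line. So $\rho b_k$ is locally absolutely continuous on the whole line, and the formula holds for $b_k$. Let $k\to\infty$. ∎

We record some consequences. If $z\in H^1_\rho$, then $\nabla z$ is symmetric, and we recover the classical estimate (cf. [J, VY])
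$$\|z\|_{L^4_\rho}^2+\|\nabla^2\psi\|_2\le C_d\|\nabla z\|_{L^2_\rho}.\tag{5}$$
Indeed, with $\theta=|z|^2/(1+\delta|z|^2)$,
$$\int\rho\theta|z|^2=-\int\rho\operatorname{div}(\theta z)\le(\sqrt d+2)\|\nabla z\|_{L^2_\rho}\Big(\int\rho\theta|z|^2\Big)^{1/2}.$$
Let $\delta\to0$. Lemma 1 then gives $\nabla^2\psi=\psi(\frac12\nabla z+\frac14z\otimes z)$.

For an admissible pair, the continuity equation and its gradient read
$$\partial_t\rho=\rho h,\quad h:=-\operatorname{div}u-u\cdot z,\qquad \partial_t(\rho z)+\operatorname{div}(\rho z\otimes u)=-\operatorname{div}(\rho\nabla u^\top).\tag{6}$$
In particular $\partial_t\rho\in L^2_tL^1_x$. If $G\in C^1([0,\infty))$ is Lipschitz and $G(0)=0$, the Sobolev chain rule and Lemma 1 give
$$\partial_tG(\rho)+\operatorname{div}(G(\rho)u)=(G-\rho G')\operatorname{div}u .\tag{7}$$
By Lemma 1 and the Gagliardo–Nirenberg inequality,
$$\rho^{\gamma/2}\in L^\infty_tL^2\cap L^2_tH^1\subset L^{2+4/d}_{t,x},\qquad f\in L^1_\rho .\tag{8}$$

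Fix $\tau\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ equal to the identity on the unit ball, and put $\tau_k(v)=k\tau(v/k)$. Then
$$|\tau_k'|\le C,\qquad|\tau_k''|\le C/k,\qquad|\tau_k(v)-v|\le C|v|^2/k .$$
Using the components of $\tau_k$ in (3) and letting $k\to\infty$ shows that renormalized solutions solve (1) in $\mathcal D'$. Taking $G=\rho/\sqrt{\rho+\delta}$ in (7) and letting $\delta\to0$ gives $\partial_t\psi+\operatorname{div}(\psi u)=\frac12\psi\operatorname{div}u$. Together with (5), this shows that for the model of [FLL] they are weak solutions in the sense of that paper.

## 3. The exact chain rule

Call $\beta(t,x,w)$ a *multiplier* if it has compact support and both $\beta$ and $\beta_w$ are $C^1$. For fields $W,F,g$ put
$$\mathcal I_\beta(W,F,g)=\int_s^t\!\!\int\rho\big(\beta_t+u\cdot\beta_x+g\cdot\beta_w-F:\nabla[\beta_w]\big).$$
The derivatives of $\beta$ are evaluated at $W$, and $\nabla[\beta_w]=\beta_{wx}+\beta_{ww}\nabla W$.

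**Lemma 2.** Let $(\rho,u)$ be admissible and let $W,\nabla W\in L^2_\rho$. Assume that either $W$ is bounded or $W,z\in L^4_\rho$. Suppose that on $(0,T)\times\mathbb R^d$
$$\partial_t(\rho W)+\operatorname{div}(\rho W\otimes u)=\operatorname{div}(\rho F)+\rho g+\mathfrak m,$$
where $F\in L^2_\rho$, $g\in L^1_\rho$, and $\mathfrak m$ has total variation at most $\delta$. Let $\rho w\in C([0,T];\mathcal D')$ be bounded in $L^1$, with $\int\rho|W-w|\le\delta$ at almost every time. Then for every multiplier and all $0\le s\le t\le T$,
$$\Big|\Big[\int\rho\beta(w)\Big]_s^t-\mathcal I_\beta(W,F,g)\Big|\le3\delta\|\beta_w\|_\infty .$$

*Proof.* A subscript $\varepsilon$ denotes convolution in $x$ with a Gaussian of width $\varepsilon$. Then $\rho_\varepsilon$ is continuous and positive. Put $v^\varepsilon=(\rho v)_\varepsilon/\rho_\varepsilon$. For $1\le q<\infty$ and $v\in L^q_\rho$,
$$\rho_\varepsilon^{1/q}v^\varepsilon\to\rho^{1/q}v\quad\text{in }L^q\text{ and a.e.}\tag{9}$$
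To see this, note that Jensen's inequality gives $\rho_\varepsilon|v^\varepsilon|^q\le(\rho|v|^q)_\varepsilon$, and the right side converges to $\rho|v|^q$ in $L^1$ and a.e. Pointwise convergence in (9) is clear on $\{\rho>0\}$, and it follows from this bound on $\{\rho=0\}$. Generalized dominated convergence gives (9).

By Lemma 1, $\operatorname{div}(\rho W\otimes u)=\rho(\nabla W)u-\rho hW$. In the bounded case $h\in L^1_\rho$, and in the other case $h\in L^{4/3}_\rho$. So $hW\in L^1_\rho$ in both cases. Mollifying gives $\partial_t\rho_\varepsilon=\rho_\varepsilon h^\varepsilon$ and
$$\rho_\varepsilon\partial_tW^\varepsilon=Q_\varepsilon+\operatorname{div}(\rho_\varepsilon F^\varepsilon)+\mathfrak m_\varepsilon,\qquad Q_\varepsilon=\rho_\varepsilon\big[(hW)^\varepsilon-h^\varepsilon W^\varepsilon+(g-(\nabla W)u)^\varepsilon\big],$$
$$\nabla W^\varepsilon=(\nabla W)^\varepsilon+(W\otimes z)^\varepsilon-W^\varepsilon\otimes z^\varepsilon .$$
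Apply (9). For the products, use Hölder's inequality in the $L^4$ case, and bounded convergence of $W^\varepsilon$ on $\{\rho>0\}$ in the bounded case. This gives
$$Q_\varepsilon\to\rho\big(g-(\nabla W)u\big)\ \text{ in }L^1,\qquad\sqrt{\rho_\varepsilon}\,\nabla W^\varepsilon\to\psi\nabla W\ \text{ in }L^2.\tag{10}$$

For fixed $x$, the function $W^\varepsilon$ has bounded variation in time. Apply the one-dimensional BV chain rule and integrate in $x$. For almost all $s<t$, the increment $[\int\rho_\varepsilon\beta(W^\varepsilon)]_s^t$ then differs by at most $\delta\|\beta_w\|_\infty$ from
$$\int_s^t\!\!\int\Big(\rho_\varepsilon\beta_t+\rho_\varepsilon h^\varepsilon\beta+Q_\varepsilon\cdot\beta_w-\rho_\varepsilon F^\varepsilon:\nabla[\beta_w]\Big),$$
where $\beta$ is evaluated at $W^\varepsilon$. Replacing $W^\varepsilon$ by $w^\varepsilon$ at the two endpoints costs at most $2\delta\|\beta_w\|_\infty$. Since $w^\varepsilon$ is continuous in time, the resulting inequality holds for all $s\le t$.

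Let $\varepsilon\to0$, using (9) and (10). The factors involving $\beta$ are bounded and converge a.e. on $\{\rho>0\}$. Finally, Lemma 1 gives
$$\int\rho h\beta=\int\rho\big(u\cdot\beta_x+\beta_w\cdot(\nabla W)u\big),$$
so the limit of the space-time integral is $\mathcal I_\beta(W,F,g)$. ∎

**Proposition 3.** Let $(\rho,u)$ be a renormalized solution. Let $w=u+cz$, where $c\in\mathbb R$ if $\kappa>0$ and $c=0$ if $\kappa=0$. For every multiplier and all $0\le s\le t$,
$$\Big[\int\rho\beta(w)\Big]_s^t=\mathcal I_\beta(w,\,S-c\nabla u^\top,\,f).\tag{11}$$
In particular $\mathfrak m_\Theta=-\rho S:(\Theta''(u)\nabla u)$, so one may take $C_T\le C\mathcal N_T$.

*Proof.* By (3), (5) and (6), Lemma 2 applies with
$$W=\tau_k(u)+cz,\qquad F=\tau_k'(u)S-c\nabla u^\top,\qquad g=\tau_k'(u)f,\qquad\delta=C/k .$$
On $\{|u|<k\}$ the integrand of $\mathcal I_\beta$ equals the one in (11). It is dominated, uniformly in $k$, by an integrable function. Let $k\to\infty$. ∎

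## 4. Proof of Theorem B

The hypothesis $(d-2)\gamma\le d$ says that $2\gamma-1\le\gamma(1+2/d)$. By (8), $\rho^{2\gamma-1}\in L^1_{t,x}$. In other words, $p/\rho\in L^2_\rho$.

**Kinetic and potential energy.** Let $w=u+cz$ be as in Proposition 3, and put $e=\frac12|w|^2+V$. Choose a smooth $\Phi$ with $0\le\Phi'\le1$, $\Phi(r)=r$ for $r\le1$, and $\Phi'(r)=0$ for $r\ge2$. Use the multiplier $k\Phi(e/k)-k\Phi(2)$, and write $\chi_k=\Phi'(e/k)$.

The transport and force terms in (11) add up to $-c\rho\chi_kz\cdot\nabla V-\chi_kw\cdot\nabla p$. Integrating them by parts with Lemma 1, we get
$$\Big[\int\rho\,k\Phi(e/k)\Big]_s^t=\int_s^t\!\!\int\Big(c\rho\operatorname{div}(\chi_k\nabla V)+p\operatorname{div}(\chi_kw)-\rho(S-c\nabla u^\top):\nabla(\chi_kw)\Big).$$
The gradient of $\chi_k$ vanishes outside $\{k\le e\le2k\}$. On that set $|\nabla\chi_k|\le C(|w||\nabla w|+|\nabla V|)/k$. So by (2),
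$$|w||\nabla\chi_k|\le C(|\nabla w|+|w|),\qquad|\nabla V||\nabla\chi_k|\le C(|w||\nabla w|+1+V).$$
Dominated convergence gives $\nabla(\chi_kw)\to\nabla w$ in $L^2_\rho$ and $\operatorname{div}(\chi_k\nabla V)\to\Delta V$ in $L^1_\rho$. Hence, for all $s\le t$,
$$\Big[\int\rho\big(\tfrac12|w|^2+V\big)\Big]_s^t=\int_s^t\!\!\int\Big(c\rho\Delta V+p\operatorname{div}w-\rho(S-c\nabla u^\top):\nabla w\Big).$$
Compare powers of $c$. The following functions are absolutely continuous, the last two provided $\kappa>0$, and
$$\frac d{dt}\int\rho\big(\tfrac12|u|^2+V\big)=\int\big(p\operatorname{div}u-\rho S:\nabla u\big),\tag{12}$$
$$\frac d{dt}\int\rho u\cdot z=\int\big(\rho\Delta V+p\operatorname{div}z-\rho S:\nabla z+\rho\nabla u^\top:\nabla u\big),\tag{13}$$
$$\frac d{dt}\int\tfrac12\rho|z|^2=\int\rho\,Du:\nabla z .\tag{14}$$

**Internal energy.** In (7) take $G_k=k\rho\tanh(H/k\rho)$. This function is Lipschitz, $|G_k|\le|H|$, and $\rho G_k'-G_k=p\,\operatorname{sech}^2(H/k\rho)$. Since $p\operatorname{div}u\in L^1_{t,x}$, letting $k\to\infty$ gives
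$$\Big[\int H(\rho)\Big]_s^t=-\int_s^t\!\!\int p\operatorname{div}u .\tag{15}$$

**The equalities.** The combination $(12)+\kappa^2(14)+(15)$ is the energy equality. Adding $2\nu\,(13)+4\nu^2(14)$ gives the BD equality, because
$$\nabla u^\top:\nabla u=|Du|^2-|Au|^2,\qquad\int p\operatorname{div}z=-\int\rho p'|z|^2 .$$

**Continuity.** Since $\|\psi(t)-\psi(s)\|_2^2\le\|\rho(t)-\rho(s)\|_1$, we have $\psi\in C_tL^2$. Put $Y=(\psi u,\psi\sqrt{2V})$ and let $t_n\to t$. By continuity of $\psi$ and $\rho u$, every weak $L^2$ limit of $Y(t_n)$ equals $Y(t)$ on $\{\rho(t)>0\}$. Since $Y(t)$ vanishes elsewhere, $\langle Y(t_n),Y(t)\rangle\to\|Y(t)\|_2^2$. By (12) the norms converge too, so $Y(t_n)\to Y(t)$ in $L^2$. Likewise, weak continuity and (14) give $\nabla\psi\in C_tL^2$ when $\kappa>0$.

**Uniform bounds.** If $\kappa>0$, then $E(t)\le E(0)$ and (4) bound $\int\rho(|u|^2+|z|^2+V+\rho^{\gamma-1})$ uniformly in time. They therefore bound $|E|$, $|B|$ and $\int\rho|\Delta V|$. The two equalities then give part 3. ∎

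## 5. Compactness and existence

**Lemma 4.** Let $(\rho_n,u_n)$ be admissible with parameters $\kappa_n\to\kappa$. Suppose that, for each $T$, $\mathcal N_T(\rho_n,u_n)$ is bounded and the functions $t\mapsto\int\rho_nu_n\cdot\phi$ are equicontinuous on $[0,T]$ for each $\phi\in C_c^\infty$. Then there are a subsequence and an admissible pair $(\rho,u)$, obeying the same bounds, such that on bounded time intervals:

1. $\psi_n\to\psi$ in $C_tL^2$, $\rho_nu_n\to\rho u$ in $C_t\mathcal D'$, and $u_n\to u$ a.e. on $\{\rho>0\}$.
2. If $\kappa>0$, then $\psi_n\to\psi$ in $L^2_tH^1$ and $z_n\to z$ a.e. on $\{\rho>0\}$.
3. $\psi_nu_n$, $\psi_n\nabla u_n$ and $\psi_nS_n$ converge weakly in $L^2_{t,x}$. On $\{\rho>0\}$ their limits are $\psi u$, $\psi\nabla u$ and $\psi S$.
4. $\rho_nf_n\to\rho f$ and $\mathfrak m_{\Theta,n}\to\mathfrak m_\Theta$ in $\mathcal D'$.

*Proof.* By (6), $\|\psi_n(t)-\psi_n(s)\|_2^2\le C|t-s|^{1/2}$. Since $V\to\infty$, the functions $\psi_n(t)$ lie in a compact subset of $L^2$. The Arzelà–Ascoli theorem gives $\psi_n\to\psi$ in $C_tL^2$ and $m_n:=\rho_nu_n\to m$ in $C_t\mathcal D'$. At each time, $m=\psi\Lambda$ for a weak limit point $\Lambda$ of $\psi_nu_n$. So $m=\rho u$ with $u\in L^2_\rho$.

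The gradients $\nabla m_n$ are bounded in $L^1_{t,x}$. Hence $m_n$ is uniformly close in $L^1$ to its spatial mollifications, which converge boundedly and pointwise. So $m_n\to m$ in $L^1_{\rm loc}$, and part 1 follows. Part 2 follows from (5) and interpolation.

By part 1, for every bounded continuous $\theta$,
$$\psi_n\theta(u_n)\to\psi\theta(u)\quad\text{in }L^2_{t,x}.\tag{16}$$
Let $\mathbf T$ be the weak limit of $\psi_n\nabla u_n$. In the identity
$$\nabla(\rho_n\tau_k(u_n))=\psi_n\tau_k'(u_n)\,\psi_n\nabla u_n+2\psi_n\tau_k(u_n)\otimes\nabla\psi_n,$$
let $n\to\infty$ and then $k\to\infty$. This gives $\nabla(\rho u)=\psi\mathbf T+\rho u\otimes z$, so $\mathbf T=\psi\nabla u$ on $\{\rho>0\}$. If $\kappa>0$, the same argument applies to $z$. If $\kappa=0$, then $\kappa_n^2\psi_n\nabla z_n\to0$. This proves part 3, and the bounds pass to the limit by lower semicontinuity.

By (8), $\rho_n^{\gamma/2}\theta(u_n)$ converges strongly in $L^2_{\rm loc}$, while $\nabla\rho_n^{\gamma/2}$ converges weakly. Since $\nabla p=2a\rho^{\gamma/2}\nabla\rho^{\gamma/2}$, we get $\rho_nf_n\theta(u_n)\to\rho f\theta(u)$ in $\mathcal D'$. With (16) and part 3, this proves part 4. ∎

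### Proof of Theorem A

We use a Galerkin scheme for Jüngel's effective velocity $w=u+\nu z$ [J], with a cubic drag as in [VY]. The estimate (19) below is of the "κ-entropy" type of [BDZ].

**Step 0: the data.** Let $\varpi=e^{-\ell\sqrt{1+|x|^2}}$. By (2), we can choose $\ell$ so that $(1+V)\varpi\in L^1$. Approximate $\psi_0$ in $H^1\cap L^{2\gamma}\cap L^2(V\,dx)$ by functions $0\le\varphi_n\in C_c^\infty$. Let $\psi_0^n$ be $\varphi_n+\sqrt\varpi/n$, normalized in $L^2$. Choose $w_0^n\in C_c^\infty$ with $\psi_0^nw_0^n\to\psi_0u_0+2\nu\nabla\psi_0$ in $L^2$.

In Steps 1 and 2 we fix such a datum, a value $\kappa>0$ and a drag coefficient $\alpha>0$.

**Step 1: Galerkin solutions.** Choose increasing finite-dimensional spaces $X_N\subset C_c^\infty(\mathbb R^d;\mathbb R^d)$ containing $w_0$. We require every test field to be a $C^1$ limit of elements of $\bigcup X_N$ supported in a fixed ball. We seek $w\in C^1_tX_N$ and $\rho>0$ such that, with $u=w-\nu z$,
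$$\partial_t\rho+\operatorname{div}(\rho w)=\nu\Delta\rho,\tag{17}$$
$$\frac d{dt}\int\rho w\cdot\phi=\int\rho\big(w\otimes u-\nu\nabla u-\kappa^2\nabla z\big):\nabla\phi+\int\Big(\rho f-\alpha\rho|w|^2w-\frac wN\Big)\cdot\phi\tag{18}$$
for all $\phi\in X_N$. Equation (17) is the continuity equation for $(\rho,u)$.

Given $w\in C_tX_N$, the ratio $q=\rho/\varpi$ solves a linear equation $\partial_tq=\nu\Delta q+b_1\cdot\nabla q+b_0q$. Its coefficients are affine in $w$ and have bounded spatial derivatives of all orders. By Duhamel's formula, $w\mapsto q$ is locally Lipschitz into $C_tC_b^j$ for every $j$. The maximum principle gives
$$\inf q(t)\ge\inf q(0)\,\exp\Big(-C_N\int_0^t(1+\|w\|_2)\Big).$$
The form $\int\rho\,\phi\cdot\phi'$ is positive definite on $X_N$. So, using (17), we can solve (18) for $\partial_tw$, and a contraction argument gives a local solution.

The fields $u$ and $z$ have bounded derivatives of all orders, and $\rho\le C\varpi$. This justifies the following computation. Put
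$$K=\int\Big(\tfrac12\rho|w|^2+\tfrac{\nu^2+\kappa^2}2\rho|z|^2+H+\rho V\Big).$$
Test (18) with $w$. Then use $\frac d{dt}\int(H+\rho V)=-\int\rho f\cdot u$ and identity (14), which here follows directly from (6). The terms in $\nabla u:\nabla z$ cancel, and we obtain
$$K'+\nu\int\rho\big(|\nabla u|^2+\kappa^2|\nabla z|^2+p'|z|^2\big)+\alpha\int\rho|w|^4+\frac1N\int|w|^2=\nu\int\rho\Delta V .\tag{19}$$
By (2), (4) and Gronwall's lemma,
$$\mathcal N_T+\alpha\int_0^T\!\!\int\rho|w|^4+\frac1N\int_0^T\!\!\int|w|^2\le C(T).\tag{20}$$
This bound is uniform in $N$, $\alpha$, $n$ and bounded $\kappa$.

For fixed $N$, the last term of (20) keeps $q$ bounded below. The bound on $\int\rho|w|^2$ then bounds $w$ in $X_N$, and hence $q$ in every $C_b^j$. So the solution is global.

**Step 2: $N\to\infty$.** For $\phi\in\bigcup X_N$, the right side of (18) is bounded in $L^{4/3}(0,T)$. By density, and since $\rho u=\rho w-\nu\nabla\rho$, Lemma 4 applies.

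By (5) and (20), $u_N$ and $z_N$ are bounded in $L^4_{\rho_N}$. Truncation and a.e. convergence then show that $\rho_N\Pi(u_N,z_N)\to\rho\Pi(u,z)$ in $L^1_{t,x}$ for every polynomial $\Pi$ of degree at most three. Also $w_N/N\to0$ in $L^2$. We can therefore pass to the limit in (18).

Subtract $\nu$ times the last equation in (6). The limit then solves (1) with $f$ replaced by $f-\alpha|w|^2w$. Since $u,z\in L^4_\rho$, Lemma 2 applies to $u$ with $\delta=0$ and gives
$$\mathfrak m_\Theta=-\rho S:(\Theta''(u)\nabla u)-\alpha\rho|w|^2w\cdot\Theta'(u).\tag{21}$$

**Step 3: removing the drag.** Use the $n$-th datum, $\alpha_n=1/n$ and $\kappa_n=\kappa+1/n$. The bound (20) and the momentum equation allow us to apply Lemma 4 again.

The first term in (21) has $L^1$ norm at most $C(T)\|\Theta''\|_\infty$. The second has $L^1$ norm $O(\alpha_n^{1/4})$. So the limit is a renormalized solution. By Lemma 4(1) it has the prescribed datum. ∎

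## 6. Proof of Theorem C

From now on $\gamma=1$, $\kappa>0$ and $V=\lambda|x|^2/2$. By cutoff and dominated convergence, the momentum equation may be tested with any Lipschitz field. Likewise, the continuity equation may be tested with any function whose gradient is Lipschitz.

It follows that $X=\int\rho x$ satisfies $\dot X=\int\rho u$ and $\ddot X=-\lambda X$. Apply (11) with $c=0$ and $\beta=\varphi(t,x-X)\Theta(u-\dot X)$. This shows that
$$\big(\rho(t,x+X),\;u(t,x+X)-\dot X\big)$$
is a centred renormalized solution.

We also use the following compactness property. By Theorem B(3) and (1), Lemma 4 applies to any sequence of renormalized solutions with bounded initial energies. By Proposition 3, the limit is again renormalized.

### 6.1. Relaxation for $d\le3$

Take a limit of the translates by $t_n$, and call it $(\rho,u)$. It is centred, because $\int_{|x|>R}\rho_n(|x|+|u_n|)\le C/R$. The original solution has finite total dissipation, so $Du=0$ on $\{\rho>0\}$.

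**An equation on each component.** At almost every time, $\psi\in H^2\subset C_0(\mathbb R^d)$ and $u\in H^1_{\rm loc}(\{\rho>0\})$ with $Du=0$. At such times $u$ is *rigid*, meaning affine with skew gradient, on each component of $\{\rho>0\}$.

By the Lebesgue differentiation theorem, almost every such time $t_0$ has two further properties:

- There are such times $s_j\to t_0$, $s_j\ne t_0$, with $\psi(s_j)\to\psi(t_0)$ in $H^2$, and hence uniformly.
- The difference quotients $\delta_j\rho$ and $\delta_j(\rho u)$ between $t_0$ and $s_j$ converge in $\mathcal D'$ to the values given by (1).

Let $U$ be a component of $\{\rho(t_0)>0\}$, and write $u(t_0)=\Omega x+b$ on $U$. On any connected open set $U'\Subset U$, the quotient $\delta_ju$ is rigid for large $j$, and
$$\rho(s_j)\,\delta_ju=\delta_j(\rho u)-u(t_0)\,\delta_j\rho$$
converges in $\mathcal D'(U')$. Rigid fields form a finite-dimensional space, and $\rho(s_j)\to\rho(t_0)>0$ uniformly on $U'$. So $\delta_ju$ converges to a rigid field $\Omega'x+b'$, which does not depend on $U'$. At time $t_0$ we obtain, for some vector $b''$,
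$$\kappa^2\operatorname{div}(\rho\nabla z)=\rho(az+Mx+b'')\quad\text{in }U,\qquad M=\lambda I+\Omega^2+\Omega'.$$

**Solving it.** Let $\langle\cdot\rangle$ denote the normalized average with respect to $\rho\mathbf 1_U$. We claim that for every scalar $\phi\in H^1_\rho$,
$$\big\langle\kappa^2\nabla z\,\nabla\phi+(az+Mx+b'')\phi\big\rangle=0,\qquad\langle\nabla\phi+z\phi\rangle=0 .\tag{22}$$
For bounded $\phi$, test the equation above and the equation $\nabla\rho=\rho z$ with $\mathbf 1_U\theta(\rho/\delta)\phi$. Here $\theta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. This test function is in $H^1$ and has compact support in $U$. The gradient of the cutoff is at most $C|z|\mathbf 1_{\{\rho\le2\delta\}}$, which tends to $0$ in $L^2_\rho$. General $\phi$ follow by truncation.

Let $\bar x=\langle x\rangle$. Taking $\phi=1$, $x_j$ and $z_j$ in turn gives
$$b''=-M\bar x,\qquad\langle(x-\bar x)\otimes z\rangle=-I,\qquad M=\big\langle\kappa^2(\nabla z)^2+a\,z\otimes z\big\rangle .$$
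So $M$ is symmetric and positive definite. Hence $\Omega'=0$ and $\|\Omega\|<\sqrt\lambda$.

Let $P$ be the matrix associated with $\Omega$, and put $y=z+P(x-\bar x)$. Then (22) becomes
$$\big\langle\kappa^2\nabla y\,\nabla\phi+(aI+\kappa^2P)y\,\phi\big\rangle=0 .$$
Test the $i$-th component with $y_i$ and sum over $i$. This gives $y=0$, so $\rho$ coincides on $U$ with a Gaussian. Since $\rho$ is continuous and vanishes on $\partial U$, we must have $U=\mathbb R^d$. Centring gives $\bar x=b=0$.

**Conclusion.** We have shown that $(\rho,u)(t)=(\rho_{\Omega(t)},\Omega(t)x)$ for almost every $t$. The bound on the second moment keeps $\Omega(t)$ in a compact subset of $\{\|\Omega\|<\sqrt\lambda\}$. By continuity in time, the solution has the same form at $t=0$.

By (14), the variation of $\|\nabla\psi_n\|_2^2$ on $[0,1]$ tends to zero, and $\|\nabla\psi\|_2$ is constant. Lemma 4(2) then gives $\|\nabla\psi_n(0)\|_2\to\|\nabla\psi(0)\|_2$. So the convergence is strong in $H^1$. ∎

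### 6.2. Exponential convergence for $d=1$

Rescale space and time so that $\lambda=a+\kappa^2=1$. The equilibrium is then the standard Gaussian $\Gamma$. Put $y=z+x$ and $\Sigma=2\nu u_x+\kappa^2y_x$. The momentum equation and the relative energy become
$$\partial_t(\rho u)+\partial_x(\rho u^2)=\partial_x(\rho\Sigma)-\rho y,\tag{23}$$
$$\mathcal E:=E-\min E=\int\rho\Big(\tfrac12u^2+\tfrac{\kappa^2}2y^2+a\log\frac\rho\Gamma\Big).$$
Gross's logarithmic Sobolev inequality gives $0\le\int\rho\log(\rho/\Gamma)\le\frac12\int\rho y^2$. So $\mathcal E$ is comparable to $\int\rho(u^2+y^2)$.

We may assume that $\mathcal E>0$ at all times. Fix $T\ge1$, let $t_0$ be large, and put $I=[t_0,t_0+T]$ and $\mathcal E_0=\mathcal E(t_0)$. Constants $C$ below depend only on the coefficients.

**Step 1: reduction to the kinetic energy.** Add (13) to (23) tested with $x$, and use $\int\rho y_x=-\int\rho yz$. This gives
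$$\frac d{dt}\int\rho uy=\int\rho\big(u^2+u_x^2-y^2-\Sigma y_x\big).$$
Since $2\nu\int_I\int\rho u_x^2\le\mathcal E_0$, we deduce
$$\int_I\big(\mathcal E+\|\Sigma\|^2_{L^2_\rho}\big)\le C\mathcal E_0+C\int_I\!\int\rho u^2\le CT\mathcal E_0 .\tag{24}$$

**Step 2: a core without vacuum.** We use the Gaussian inequalities
$$\int x^2\phi^2\Gamma+\sup_x\,(1+|x|)\Gamma\phi^2\le C\|\phi\|^2_{H^1(\Gamma)}\le C'\Big(\phi(0)^2+\int\phi_x^2\Gamma\Big).\tag{25}$$
The first follows by integrating $(x\Gamma\phi^2)'$ over $\mathbb R$ and $((1+|x|)\Gamma\phi^2)'$ over half-lines. The second follows from the first and the Gaussian Poincaré inequality.

Let $q=\sqrt{\rho/\Gamma}$. Then $\int q_x^2\Gamma=\frac14\int\rho y^2$ and $\int(q-1)^2\Gamma\le2\operatorname{Var}_\Gamma q$. Hence
$$\|q-1\|^2_{H^1(\Gamma)}\le C\mathcal E.\tag{26}$$
We can choose $R=R(t_0)$, tending to infinity with $t_0$, such that
$$\tfrac12\le q\le\tfrac32\quad\text{for }|x|\le R,\ t\ge t_0,\qquad R\,\Gamma(R)\le C_1\mathcal E_0 .\tag{27}$$
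If $\mathcal E\to0$, define $R\ge1$ by $R\Gamma(R)=C_1\mathcal E_0$ with $C_1$ large, and use (25) and (26). Otherwise let $R$ grow slowly enough, and use the uniform convergence $\psi\to\sqrt\Gamma$ from §6.1.

Call $[-R,R]$ the *core* and its complement the *tail*. By (25)–(27),
$$\int_{\rm tail}\rho x^2\le C\mathcal E_0,\qquad\mu:=\int_{\rm tail}\rho\le C\mathcal E_0/R^2 .$$
Put $N=\int\rho u_x^2+\mathcal E_0/R$. For large $t_0$ we have $\mu\le\frac12$ and $\mu+\mu\mathcal E_0\le N$.

Let $\tilde u$ be the restriction of $u$ to the core, extended continuously by constants. By (25) and (27), $\|\tilde u-u(0)\|^2_{H^1(\Gamma)}\le CN$. The total momentum vanishes and $\int_{\rm tail}\rho|u|\le\sqrt{2\mu\mathcal E_0}$, so $u(0)^2\le CN$ as well. Therefore
$$\int_{\rm core}\rho u^2+\sup_{\rm core}\Gamma u^2\le CN .\tag{28}$$

Define
$$\mathcal R=\big(\sqrt{\mathcal E_0}+\mathcal E_0+\|\Sigma\|_{L^2_\rho}\big)\sqrt N .$$
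By these bounds and $\int\rho(u^2+y^2)\le C\mathcal E_0$, each of the following quantities is at most $C\mathcal R$:
$$\mu,\quad\int_{\rm tail}\rho(|\Sigma|+|u_x|),\quad\int_{\rm core}\rho(u^2+|uy|),\quad\int_{-1}^1\rho|u|^3,\quad(\rho|u|)(\pm R).\tag{29}$$

**Step 3: the tail.** Let $\xi=(|x|-R)_+$. Let $\varsigma$ be a fixed smooth nondecreasing function equal to $\operatorname{sign}x$ for $|x|\ge1$. Testing (23) with $\varsigma\xi$ gives
$$\frac d{dt}\int\rho u\,\varsigma\xi=\int_{\rm tail}\rho(u^2-\Sigma)+\mu-\int\rho|x|\xi .\tag{30}$$

To control the last term we use a nonlinear multiplier. Put
$$r=\sqrt{u^2+\xi^2},\qquad\beta=\varsigma ur,\qquad\omega=r+u^2/r .$$
Then $\beta_u=\varsigma\omega$, and $\omega$ is a Lipschitz function of $(u,\xi)$. We claim that
$$\frac d{dt}\int\rho\beta=\int\rho\big(u\beta_x-y\,\varsigma\omega-\Sigma\,\partial_x[\varsigma\omega]\big).\tag{31}$$

To justify this, replace $r$ by $\sqrt{r^2+\varepsilon^2}$ and multiply $\beta$ by a cutoff $\chi((x^2+u^2)/k)$. Apply (11) with $c=0$, and use Lemma 1 to pass from $(S,f)$ to $(\Sigma,-y)$. With $Z=1+|x|+|u|$, the following bounds hold uniformly in $\varepsilon\le1\le k$:
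$$|\beta|\le CZ^2,\quad|\beta_u|\le CZ,\quad|\beta_{uu}|\le C,\quad|\beta_x|+Z|\beta_{ux}|\le CZ(1+\varsigma'Z).$$
By (29), $\rho\varsigma'|u|^3$ is integrable. Dominated convergence gives (31).

We now estimate the right side of (31).

- We have $|\partial_x[\varsigma\omega]|\le C(|u_x|+\mathbf 1_{\rm tail}+\varsigma'|u|)$. So the term containing $\Sigma$ is at most $C\mathcal R$.
- In the core, $u\beta_x=\varsigma'|u|^3$ and $\omega=2|u|$. These contribute at most $C\mathcal R$.
- In the tail, $u\beta_x-x\varsigma\omega=u^2\xi/r-|x|(r+u^2/r)\le-|x|\xi$.
- The remaining term is
$$-\int_{\rm tail}\rho z\,\varsigma\omega=2\sum_\pm(\rho|u|)(\pm R)+\int_{\rm tail}\rho\,\varsigma\,\partial_x[\omega]\le C\mathcal R .$$

Hence
$$\frac d{dt}\int\rho\beta\le-\int\rho|x|\xi+C\mathcal R .$$
Both $|\int\rho\beta|$ and $|\int\rho u\,\varsigma\xi|$ are at most $C\mathcal E_0$. Integrate the last inequality and (30) over $I$, and use (29). We obtain
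$$\int_I\!\int\rho u^2\le C\mathcal E_0+C\int_I\mathcal R .\tag{32}$$

**Step 4: contraction.** If $\int_I\int\rho u_x^2>\mathcal E_0/T$, the energy equality gives $\mathcal E(t_0+T)\le(1-2\nu/T)\mathcal E_0$.

Otherwise $\int_IN\le(1/T+T/R)\mathcal E_0$. We also have $\int_IN\to0$ as $t_0\to\infty$. By (24),
$$\int_I\mathcal R\le C\sqrt T\big(\sqrt{\mathcal E_0}+\mathcal E_0\big)\Big(\int_IN\Big)^{1/2}\le(C+o(1))\mathcal E_0 .$$
Now (24) and (32) give
$$T\,\mathcal E(t_0+T)\le\int_I\mathcal E\le(C_2+o(1))\mathcal E_0,$$
where $C_2$ does not depend on $T$ or on the solution.

Choose $T=2C_2+2$. For all large $t_0$,
$$\mathcal E(t_0+T)\le\max\big(\tfrac12,\,1-2\nu/T\big)\,\mathcal E(t_0).$$
This proves exponential decay. Finally, (25) and (26) give $|\int(\rho-\Gamma)x^2|\le C(\sqrt{\mathcal E}+\mathcal E)$. ∎

### 6.3. No rate for $d\ge2$

Write $x=(x_1,x_2,x')$, $Jx=(-x_2,x_1,0)$ and $v=u-\sqrt\lambda\,Jx$. Testing the momentum equation with $Jx$ shows that $\int\rho u\cdot Jx$ is conserved. Hence
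$$L:=E-\sqrt\lambda\int\rho u\cdot Jx=\int\rho\Big(\tfrac12|v|^2+\tfrac\lambda2|x'|^2+\tfrac{\kappa^2}2|z|^2+a\log\rho\Big)$$
obeys the same equality as $E$. Integrating that equality in time gives
$$\int_0^TL\,dt+2\nu\int_0^T(T-t)\int\rho|Du|^2=T\,L(0).\tag{33}$$

**A family of data.** Let $\phi$ be the square root of the standard Gaussian, and put $\phi_R(x)=R^{-1}\phi(x_1/R,x_2/R,x')$. For $(R_k)\in[1,\infty]^{\mathbb N}$, set
$$\psi_0=c_*\Big(\phi+\sum_{k\ge1}2^{-k}R_k^{-1}\phi_{R_k}\Big),\qquad u_0=\sqrt\lambda\,Jx .$$
Terms with $R_k=\infty$ are omitted, and $c_*\in[\frac12,1]$ normalizes the mass.

These data are centred and have uniformly bounded energy. The parameter space is compact, and $\psi_0$ depends continuously on the parameters in $H^1\cap L^2(|x'|^2dx)$. By (4), $\int\rho\log\rho$ is continuous under $L^1$ convergence with bounded energy. So $L(0)$ is continuous on the family.

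**Uniform tightness.** Let $\eta(R,T)$ be the supremum of $\int_0^T\int_{|x|>R}\rho|v|^2$ over all renormalized solutions with data in the family. We claim that $\eta(R,T)\to0$ as $R\to\infty$.

Suppose not. Then there are $\eta_0>0$, radii tending to infinity, and solutions whose corresponding integrals are at least $\eta_0$. A subsequence converges to a renormalized solution with datum in the family, and
$$\liminf_n\int_0^T\!\!\int\rho_n|v_n|^2\ge\int_0^T\!\!\int\rho|v|^2+\eta_0 .$$
The other terms on the left of (33) are lower semicontinuous, and the right side converges. So the limit satisfies (33) with a strict inequality. This contradicts Theorem B and proves the claim.

**Choice of the radii.** Let $Y_R(t)=\|(|x|-R)_+\psi(t)\|_2$. Since $x\cdot u=x\cdot v$, the continuity equation gives
$$|(Y_R^2)'|\le2Y_R\Big(\int_{|x|>R}\rho|v|^2\Big)^{1/2}.$$
Hence $Y_R(t)\ge Y_R(0)-\sqrt{T\eta(R,T)}$ for $t\le T$. For finite $R_k$ we also have $Y_{R_k}(0)\ge c_02^{-k}$, where $c_0=\frac12\|(|Jx|-1)_+\phi\|_2$.

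Let $C_0$ bound $\||x|\psi(t)\|_2$ for all these solutions and all times. If $\||x|\psi_\Omega\|_2>C_0+1$, the distance to $\psi_\Omega$ in the statement is at least $1$. The remaining Gaussians have bounded covariances, so their tails are uniformly small.

Choose $t_k\uparrow\infty$ with $\epsilon(t)\le c_02^{-k-2}$ for $t\ge t_k$. Then choose each finite $R_k$ so large that, for all the remaining $\Omega$,
$$\sqrt{t_k\,\eta(R_k,t_k)}+\big\||x|\psi_\Omega\big\|_{L^2(|x|>R_k)}\le c_02^{-k-1}.$$
This is not circular, because $\eta$ is a supremum over the whole family. For large $k$ and $t\in[t_{k-1},t_k]$, we conclude that
$$\inf_\Omega\big\||x|(\psi(t)-\psi_\Omega)\big\|_2\ge c_02^{-k-1}\ge\epsilon(t).\qquad∎$$
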